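\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A short answer to Corson's question\\ on point-finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Marchese and C.~Zanco answered a question of H.~H.~Corson by proving that every Banach space can be tiled by bounded convex bodies so that each point lies in at most two tiles. We give a one-page proof, valid in all normed spaces. The tiles are written down directly from an arbitrary well-ordering of the dual unit sphere, and the only other tool is the Hahn--Banach theorem.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification}: 46B20, 52A07, 52C22.

\medskip

\noindent{\it Key words and phrases}: tilings of normed spaces, point-finite coverings, convex bodies, slices.

\section{Introduction, terminology, main statement}

In this note $X$ is a real normed space different from $\{0\}$, $B_X$ is its closed unit ball, and $S_{X^*}$ is the unit sphere of its dual. A {\it convex body} is a closed convex proper subset of $X$ with nonempty interior. A family of convex bodies is a {\it tiling}, and its members are {\it tiles}, if it covers $X$ and no two members have an interior point in common. The {\it order} of a covering is the supremum, over $x\in X$, of the number of members that contain $x$. A covering is {\it point-finite} if this number is finite for each $x$, and {\it locally finite} if some neighborhood of each $x$ meets finitely many members only.

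\medskip

Local finiteness is a severe restriction on coverings by bounded convex sets. H.~H.~Corson \cite{C} showed in 1961 that it is impossible in a Banach space with an infinite-dimensional reflexive subspace. V.~P.~Fonf \cite{F} proved that a separable Banach space has a locally finite tiling by bounded convex bodies exactly when it is isomorphically polyhedral; a characterization for all normed spaces was recently given in \cite{DDRS}. Corson asked whether the obstruction disappears when one requires only point-finiteness of a covering by bounded convex sets with nonempty interior. A.~Marchese and C.~Zanco \cite{MZ} showed that it does, in the following strong form, which they stated for Banach spaces.

\bigskip

\noindent{\bf Theorem}\ \ {\it In every real normed space $X\neq\{0\}$ there is a tiling of order $2$ by bounded convex bodies.}

\bigskip

The proof in \cite{MZ}, the only earlier one known to us, starts from a partition of $\ell_\infty(\Gamma)$ into boxes with one face removed. A transfinite, almost biorthogonal system is then built by Zorn's lemma and used to embed $X$ in $\ell_\infty(\Gamma)$ so that it meets the interior of every box; here the details are quoted from Fonf, Pezzotta and Zanco \cite{FPZ}. The boxes are cut into slabs, and each slab is shown in turn to have interior points in $X$. The finite-dimensional case is quoted from A.~H.~Stone \cite{S}.

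\medskip

We keep the cutting pattern of \cite{MZ}. Dividing a shell according to the first functional that exceeds its inner radius comes from \cite{FPZ}, and subdividing into ever thinner slabs comes from \cite{S}. Our contribution is to observe that {\it the functionals need not be chosen at all}. If one uses the whole of $S_{X^*}$, in any well-ordering, many pieces are empty, but this does no harm. Each of the others is an open slice of a convex set containing $B_X$, and so has interior points automatically. This last fact is standard. A quantitative form of it is used for tilings of convex bodies by Deville and Garc\'ia-Bravo \cite[Lemma~4.2]{DG}, and transfinite slicing appears earlier in \cite[Proposition~2.8]{FL}. The observation removes the space $\ell_\infty(\Gamma)$, the almost biorthogonal system, the embedding, the accompanying estimates, and the separate treatment of finite dimension. No result from the papers just cited is used below.

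\section{Proof of the Theorem}

Fix any well-ordering $\prec$ of $S_{X^*}$. The letters $n$ and $k$ denote positive integers.

\bigskip

\noindent{\bf Step 1}\ \ {\it The tiles.} To each $x\notin B_X$ assign a triple $(n,f,k)$ as follows:
\begin{itemize}
\item $n$ is determined by $n<\|x\|\le n+1$;
\item $f$ is the first element of $S_{X^*}$ with $f(x)>n$ (there is one, by the Hahn--Banach theorem);
\item $k$ is determined by $n+\frac1{k+1}<f(x)\le n+\frac1k$ (note that $n<f(x)\le n+1$).
\end{itemize}
Let $P(n,f,k)$ be the set of points whose triple is $(n,f,k)$. These sets are pairwise disjoint and their union is $X\setminus B_X$. Since $f(x)>n$ already implies $\|x\|>n$, we have
\begin{equation}\label{slice}
P(n,f,k)=C(n,f,k)\cap\Big\{x:\ f(x)>n+\tfrac1{k+1}\Big\},
\end{equation}
where
\[
C(n,f,k)=\Big\{x:\ \|x\|\le n+1,\ \ f(x)\le n+\tfrac1k,\ \ g(x)\le n\ \text{ for all } g\prec f\Big\}.
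\]
The set $C(n,f,k)$ is closed, convex and bounded, and it contains $B_X$.

As tiles we take $B_X$ and the closures of the nonempty sets $P(n,f,k)$. They cover $X$, and by (\ref{slice}) they are closed, convex and bounded.

\bigskip

\noindent{\bf Step 2}\ \ {\it Each tile has nonempty interior.} Let $x\in P(n,f,k)$. By convexity, the ball $tx+(1-t)B_X$ lies in $C(n,f,k)$ whenever $0<t<1$. As $t\to1$ this ball shrinks to $x$, so for $t$ close to $1$ it also lies in the open half-space in (\ref{slice}). Thus $P(n,f,k)$ contains a ball of positive radius.

\bigskip

\noindent{\bf Step 3}\ \ {\it How the tiles meet.} A point $x$ of $\overline{P(n,f,k)}$ belongs to $C(n,f,k)$ and satisfies $f(x)\ge n+\frac1{k+1}$. By (\ref{slice}), it lies in $P(n,f,k)$ if this inequality is strict, and in $P(n,f,k+1)$ if it is an equality. Hence
\begin{equation}\label{closure}
\overline{P(n,f,k)}\subset P(n,f,k)\cup P(n,f,k+1).
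\end{equation}
Consequently $B_X$ meets no other tile, and a point with triple $(n,f,k)$ can belong only to $\overline{P(n,f,k)}$ and, if $k>1$, to $\overline{P(n,f,k-1)}$. We have $f\le n+\frac1k$ on the first of these sets and $f\ge n+\frac1k$ on the second, so they have no common interior point. The tiles therefore form a tiling of order at most $2$.

The value $2$ is attained. Indeed, let $x\in P(n,f,k)$. The segment $[0,x]$ lies in $C(n,f,k)$, so it meets $P(n,f,k)$ in a half-open segment $(y,x]$. Then $y\in\overline{P(n,f,k)}$, and $y\in P(n,f,k+1)$ by (\ref{closure}). \hfill$\Box$

\bigskip\bigskip

\noindent{\bf Remark}\ \ The proof is unchanged if $S_{X^*}$ is replaced by a subset $M$ such that $\sup_{f\in M}f(x)=\|x\|$ for all $x$. When $X$ is separable, $M$ can be a sequence, and the well-ordering theorem is not needed.

In the separable case the number $2$ cannot be lowered, for a well-known reason. A tiling of order $1$ would be countable, so it would split a segment joining two different tiles into countably many pairwise disjoint closed sets, at least two of them nonempty. By Sierpi\'nski's theorem \cite{Si}, no compact interval can be split in this way.

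Finally, the almost biorthogonal system of \cite{FPZ} does serve a purpose in that paper: it makes all the tiles contain balls of one fixed radius. That property is lost once the pieces are cut into slabs, in \cite{MZ} as well as here, and it plays no part in the Theorem.

\end{document}
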